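\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf Convergence, divergence and resummation of the exact enumeration series for the first-passage time distribution of non-Markov random walks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We study the inclusion-exclusion (Rice) series for the first-passage time (FPT) density of Gaussian random walks whose velocity has a local Hurst exponent $H$. We prove that the exponential rate of its terms is a number $r(H)$ that is independent of the barrier, the time, the initial data and all other features of the covariance. We show that $r(1/2)=1/3$, that the series converges at every time if $H\ge1/3$, and that it diverges at every time if $H\le1/6$. Differentiability of the walk is therefore not enough for the expansion to hold. An explicit reweighting of the same terms converges geometrically for every $H$. As an example, we treat smoothed fractional Brownian motion.

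\head{I. INTRODUCTION}

The time at which a random trajectory first reaches a barrier governs reaction rates, the firing of neurons and the failure of structures [1,2]. For a Markov process its distribution solves a boundary value problem. For a process with memory there is usually no such equation. For fractional Brownian motion (FBM), the decay exponent of the survival probability was found by Molchan [3], and sharp asymptotics were obtained recently [4,5]. These results concern long times.

At finite times, the main general tool is an alternating series in the joint rates of up-crossings. It goes back to Rice [6] and underlies the approximations of Refs.~[7,8]; see Ref.~[9] for a review. Baghram \emph{et al.} [10] derived it by exact enumeration and presented it as an exact expansion for every differentiable walk, without examining its convergence.

The strongest convergence theorem known to us is that of Aza\"is and Wschebor [11,12]. It requires infinitely differentiable paths, and covers stationary Gaussian processes on $[0,T]$ whose covariance has a Taylor series converging absolutely at $2T$. The tail bounds for the number of zeros in Refs.~[13,14] also require derivatives of all orders. For rougher walks, Cuzick [15] gave conditions under which each term is finite. Yet an inertial particle driven by white or fractional noise has only one derivative, and so does the smoothed FBM of Ref.~[10]. The one such walk whose crossings are well understood is integrated Brownian motion, which has exact solutions [16,17].

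In this paper we show that, for Gaussian walks with one derivative, the rate of the series depends only on the roughness of the velocity. Explicit bounds on the rate prove both convergence and divergence. We then give an expansion that converges in all cases.

Section II states the main theorem, and Sec.~III derives it. Section IV contains the resummed series and the application to FBM, and Sec.~V is a summary. The technical lemmas are proved in the Appendix.

\head{II. CONVERGENCE RATE OF THE ENUMERATION SERIES}

Fix $H\in(0,1)$ and $T>0$, and put $s=H+3/2$. Let $W$ be the Sobolev space with norm
\[
\|g\|^2=\frac1{2\pi}\int(1+\lambda^2)^s|\hat g(\lambda)|^2\dd\lambda .
\]
If $g\in W$, then $g'$ is H\"older continuous of order $H$. Write $\delta_t(g)=g(t)$ and $\delta_t'(g)=g'(t)$. Let $\mathcal D$ be the closed span of the $\delta_t$, $0\le t\le T$, in the dual of $W$. It contains the $\delta'_t$.

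For a Gaussian process $Y$ on $[0,T]$, let $A(\mu,\nu)$ be the covariance of $\mu(Y)$ and $\nu(Y)$. Our reference is the centered stationary Mat\'ern process $M$, with covariance $(2\pi)^{-1}\int e^{i\lambda t}(1+\lambda^2)^{-s}\dd\lambda$. For $M$, the form $A$ is the inner product $\langle\cdot,\cdot\rangle$ of $\mathcal D$.

\medskip\noindent{\bf Definition.} $Y$ is \emph{regular} if its mean is the restriction of an element of $W$ and $A(\mu,\mu)^{1/2}$ is an equivalent norm on $\mathcal D$. It is \emph{of class $H$} if, in addition, the form $A-c_Y\langle\cdot,\cdot\rangle$ is compact for some $c_Y>0$.

\medskip
Regular processes have $C^1$ paths, by Kolmogorov's criterion. The class contains the following examples (Appendix A).
\begin{itemize}
\item Every stationary Gaussian process with spectral density $S(\lambda)\sim c_Y|\lambda|^{-2H-3}$ as $|\lambda|\to\infty$. This includes the damped oscillator driven by white noise ($H=1/2$) or by fractional Gaussian noise.
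\item Integrated FBM, $\xi_0+\xi_1t+\int_0^tB_H(t')\dd t'$, where $\xi_0,\xi_1$ are independent standard normal variables, independent of $B_H$.
\end{itemize}
A smooth moving barrier can be absorbed in the mean.

The walk $x(t)$ is either $Y$ itself or, as in Ref.~[10], $Y$ conditioned on $Y(0)=x_0$ and $Y'(0)=v_0$, where $x_0$ lies below the barrier $x_c$. Let $f$ be the density of the time of the first up-crossing of $x_c$. For the conditioned walk this is the FPT density. If $P$ denotes the joint density of positions and velocities, the up-crossing rates are
\[
n_p(t_1,\dots,t_p)=\int_{(0,\infty)^p}v_1\cdots v_p\,P(x_c,v_1,t_1;\dots;x_c,v_p,t_p)\,\dd v .
\]
The enumeration series, Eq.~(5) of Ref.~[10], is
\begin{equation}\label{series}
\sum_{p\ge0}(-1)^pa_p(t),\qquad
a_p(t)=\int_{0<t_1<\dots<t_p<t}n_{p+1}(t_1,\dots,t_p,t)\,\dd t_1\cdots\dd t_p .
\end{equation}

Let $U$ be the number of up-crossings in $(0,t)$, and $N$ the number of all crossings. The average over trajectories that up-cross at time $t$ is
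\[
\E_t[F]=\int_0^\infty vP(x_c,v,t)\,\E[F\mid x(t)=x_c,\ \dot x(t)=v]\,\dd v .
\]
For $C^1$ Gaussian processes with nondegenerate finite-dimensional distributions, crossings are almost surely transversal and the Rice formulas hold [12, Chaps.~1, 3 and 6]. They give $a_p(t)=\E_t\binom Up$ and $f(t)=\E_t[1_{U=0}]$. Hence $G_t(z)=\E_t[z^U]$ satisfies
\begin{equation}\label{gen}
G_t(0)=f(t),\qquad G_t(1+w)=\sum_{p\ge0}a_p(t)w^p\quad(w\ge0).
\end{equation}
So (\ref{series}) is the Taylor series of $G_t$ about $z=1$, evaluated at $z=0$. Since all coefficients are nonnegative, $\limsup_p a_p^{1/p}=r$ exactly when $G_t$ has radius of convergence $1+1/r$ about $0$. If $r<1$, the series converges to $f(t)$.

To state the bounds, put $m=(2^{2H+1}-1)^{1/2}$ and
\begin{align*}
r_+(H)&=\frac2\pi\sqrt{1+\frac1H}\;\Gamma(s)^2\times
\begin{cases}8\zeta(2H+1)(2\pi)^{-2H-1}\,m\arctan(1/m),&H\le1/2,\\ \pi^{1-2H}/3,&H>1/2,\end{cases}\\
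\ell(H)&=\sqrt{1+\frac1H}\;\frac{\sin\pi H}{\pi H}\;\frac{\Gamma(1+H)^2}{\Gamma(s)^2}.
\end{align*}

\noindent{\bf Theorem 1.} \emph{For each $H\in(0,1)$ there is a number $r(H)\in(0,\infty)$ such that, for every process of class $H$, every barrier, all initial data as above and every $t\in(0,T]$,}
\begin{equation}\label{main}
\limsup_{p\to\infty}a_p(t)^{1/p}=\limsup_{p\to\infty}\Big(\int_0^ta_p(t')\dd t'\Big)^{1/p}=r(H).
\end{equation}
\emph{Also, $\sup_{t\le T}G_t(z)<\infty$ for $0\le z<1+1/r(H)$. The rate satisfies}
\[
r(1/2)=\frac13,\qquad r(H)\le r_+(H),\qquad r(H)\ge\frac{\ell(H)^2}{1+2\ell(H)}\quad(H\le1/2).
\]
\emph{In particular:}

(i) \emph{If $H\ge1/3$, then $r(H)<0.9$, and if $H\ge1/2$, then $r(H)<0.37$. The series (\ref{series}) converges to $f$ geometrically and uniformly on $(0,T]$.}

(ii) \emph{If $H\le1/6$, then $r(H)>1$. The terms of (\ref{series}) are unbounded for every $t$, however short the time and however high the barrier. Moreover, $r(H)\to\infty$ as $H\to0$.}

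\medskip
Since $\int_0^ta_p=\E\binom U{p+1}$, Eq.~(\ref{main}) also gives the tail of the number of up-crossings:
\[
\limsup_{n\to\infty}\mathbb P(U\ge n)^{1/n}=\frac{r(H)}{1+r(H)}.
\]

\head{III. ANALYTICAL DERIVATION OF THE RATE}

We subtract $x_c$ from the walk, so that the barrier is $0$. For $t_1<\dots<t_n$, let $\tau_i=t_{i+1}-t_i$. Write the joint density of the $2n$ positions and velocities, at positions $0$, as
\begin{equation}\label{dens}
P=(2\pi)^{-n}(\det\Sigma)^{-1/2}e^{-Q(v)/2}.
\end{equation}
Positive constants $c,C$ may depend on the processes, on the time interval and on $\ep$, but never on $n$ or the points $t_i$.

\head{A. The rate depends only on $H$}

It is convenient to count crossings in both directions. Set
\[
\rho(t_1,\dots,t_n)=\int_{\R^{n-1}\times(0,\infty)}|v_1\cdots v_n|\,P\,\dd v .
\]
Then $b_p(t)=\E_t\binom Np$ is given by the integral in (\ref{series}) with $\rho$ in place of $n_{p+1}$. The function $\rho$ is unchanged when the process is multiplied by a positive constant. The following lemmas are proved in Appendices C and D.

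\medskip\noindent{\bf Lemma 1.} \emph{Let $Y$ and $\tilde Y$ be regular, with $A-\tilde A$ compact. For every $\ep>0$, we have $\rho^Y\le C(1+\ep)^n\rho^{\tilde Y}$.}

\medskip\noindent{\bf Lemma 2.} \emph{Let $x$ be a regular process $Y$ conditioned on $Y(0)=x_0\ne0$ and $Y'(0)=v_0$. For every $\ep>0$, we have $\rho^x\le C(1+\ep)^n\rho^Y$.}

\medskip
Define $R=\limsup_p b_p^M(t)^{1/p}$. For $\alpha>0$, the process $M(\alpha t)$ is of class $H$, and its coefficients are $\alpha b_p^M(\alpha t)$. Lemma 1, applied in both directions, shows that $R$ does not depend on $t$.

Now let $x$ be any walk in Theorem 1. By stationarity, $b^M_p(t)$ increases with $t$, so the lemmas give
\[
b_p^x(t)\le C(1+\ep)^pb_p^M(T)\qquad(t\le T).
\]
Conversely, the restriction of $x$ to $[t/2,t]$ is of class $H$ (Appendix A). Counting only the crossings in that interval gives
\[
b_p^x(t)\ge c(1+\ep)^{-p}b_p^M(t/2).
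\]
Thus $\E_t[z^N]$ is bounded uniformly in $t$ if $z<1+1/R$, and is infinite for every $t$ if $z>1+1/R$.

Up- and down-crossings alternate, so $|N-2U|\le1$. The same two statements therefore hold for $G_t(z)$, with threshold $(1+1/R)^2$, and hence for its time integral. By (\ref{gen}), this proves (\ref{main}) with
\begin{equation}\label{rR}
r(H)=\frac{R^2}{1+2R}.
\end{equation}
To bound $r(H)$ we may now use any convenient process of class $H$.

\head{B. Upper bound}

We use $M$, and bound $\det\Sigma$ and $Q$ from below, one gap at a time.

\emph{The determinant.} This step is a local nondeterminism estimate, as in Ref.~[15], with an explicit constant. The process $M$ is the causal moving average of white noise with kernel $e^{-t}\varphi(t)$, where $\varphi(t)=t^{s-1}/\Gamma(s)$. Given the noise up to $t_i$, the covariance of $(M,M')(t_{i+1})$ is the Gram matrix on $[0,\tau_i]$ of this kernel and its derivative. Its determinant equals the Gram determinant of $e^{-t}\varphi$ and $e^{-t}\varphi'$, which is at least $e^{-4\tau_i}$ times that of $\varphi$ and $\varphi'$. Computing the latter and conditioning successively, we get
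\begin{equation}\label{det}
\det\Sigma\ge c\prod_{i=1}^{n-1}d\,\tau_i^{2+4H},\qquad d=\frac1{16H(H+1)\Gamma(s)^4}.
\end{equation}

\emph{The exponent.} The Cameron--Martin space of $M$ is $W$. So $Q(v)$ is the minimum of $\|g\|^2$ over all $g$ with $g(t_i)=0$ and $g'(t_i)=v_i$. We claim that
\begin{equation}\label{Q}
Q(v)\ge\sum_{i=1}^{n-1}\frac{q(v_i,v_{i+1})}{\tau_i^{2H}},\qquad q(v,v')=\Lambda_+(v+v')^2+\Lambda_-(v-v')^2,
\end{equation}
where
\[
(\Lambda_+,\Lambda_-)=\frac{(2\pi)^{2H+1}}{8\zeta(2H+1)}\,(1,m^{-2})\quad(H\le\tfrac12),\qquad
(\Lambda_+,\Lambda_-)=(3\pi^{2H-1},0)\quad(H>\tfrac12).
\]

Let $L=-\dd^2/\dd t^2$ on the line, and let $L_N$ be the same operator with Neumann conditions at the $t_i$. Cutting the line enlarges the form domain, so $L_N\le L$. The Heinz inequality [18] then gives $L_N^\gamma\le L^\gamma$ for $0\le\gamma\le1$. Take $j=1$ if $H\le1/2$ and $j=2$ otherwise, and put $\gamma=s-j$. We obtain
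\begin{equation}\label{neu}
\|g\|^2\ge\|L^{\gamma/2}g^{(j)}\|_{L^2}^2\ge\sum_{i=1}^{n-1}\sum_{l\ge1}(\pi l/\tau_i)^{2\gamma}g_{il}^2 ,
\end{equation}
where $g_{il}$ is the coefficient of $g^{(j)}$ along $\sqrt{2/\tau_i}\cos[\pi l(t-t_i)/\tau_i]$ on the $i$th gap.

Suppose $H\le1/2$. The mean of $g'$ on each gap is zero, and its cosine series converges uniformly because $2\gamma=2H+1>1$. Hence
\[
v_i+v_{i+1}=\sqrt{8/\tau_i}\sum_{l\ \rm even}g_{il},\qquad v_i-v_{i+1}=\sqrt{8/\tau_i}\sum_{l\ \rm odd}g_{il}.
\]
The sums of $(\pi l)^{-2\gamma}$ over even and odd $l\ge1$ are $1/(8\Lambda_+)$ and $1/(8\Lambda_-)$. The Cauchy--Schwarz inequality gives (\ref{Q}).

Suppose $H>1/2$. The function $2(t-t_i)/\tau_i-1$ has mean zero and squared norm $\tau_i/3$ on the gap. Its integral against $g''$ is $v_i+v_{i+1}$. Thus $\sum_{l\ge1}g_{il}^2\ge3(v_i+v_{i+1})^2/\tau_i$, and (\ref{neu}) again gives (\ref{Q}).

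\emph{Integration.} We also have $Q\ge c(v_1^2+v_n^2)$. Use (\ref{Q}) for $(1-\ep)Q$ and this bound for $\ep Q$. Fix $t_n=t$, and integrate each $\tau_i$ over $(0,\infty)$ by means of
\[
\int_0^\infty\tau^{-1-2H}e^{-q/(2\tau^{2H})}\dd\tau=\frac1{Hq}.
\]
The result is
\[
a_{n-1}(t)\le C\int_{(0,\infty)^n}v_1e^{-c(v_1^2+v_n^2)}\prod_{i=1}^{n-1}\frac{v_{i+1}}{2\pi H\sqrt d\,(1-\ep)\,q(v_i,v_{i+1})}\,\dd v .
\]
Substitute $v_{i+1}=h_iv_i$, so that $v_{i+1}\dd v_{i+1}/q(v_i,v_{i+1})=h_i\dd h_i/q(1,h_i)$. The product $v_1h_1\cdots h_{n-1}$ equals $v_n$, and $v_ne^{-cv_n^2}$ is bounded. The remaining integrals factorize. Letting $\ep\to0$, we find
\begin{equation}\label{upper}
r(H)\le\frac1{2\pi H\sqrt d}\int_0^\infty\frac{\dd h}{q(1,h)}
=\frac1{4\pi H\sqrt d}\int_{-1}^1\frac{\dd y}{\Lambda_++\Lambda_-y^2}=r_+(H),
\end{equation}
where $y=(h-1)/(h+1)$.

\head{C. Lower bound}

We again use $M$. Let $\Sigma_0$ be the covariance matrix of the positions alone. Given that the positions vanish, the velocities have a covariance with determinant $\det\Sigma/\det\Sigma_0$. A normal variable of variance $\sigma^2$ has mean absolute value at least $\sigma\sqrt{2/\pi}$, whatever its mean. Successive conditioning therefore gives
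\begin{equation}\label{rholow}
\rho\ge\tfrac12\pi^{-n}(\det\Sigma)^{1/2}/\det\Sigma_0 .
\end{equation}

Suppose $H\le1/2$. Linear extrapolation from the two preceding points gives (Appendix E)
\begin{equation}\label{var}
{\rm Var}[M(t_{i+1})\mid M(t_i),M(t_{i-1})]\le\frac{c_H\,\tau_i^2(\tau_{i-1}+\tau_i)^{2H}}{2H+2},\qquad c_H=\frac1{\Gamma(2H+1)\sin\pi H}.
\end{equation}
Also, ${\rm Var}[M(t_2)\mid M(t_1)]\le C\tau_1^2$. Put $\kappa=(2H+2)\sqrt d/(\pi c_H)$ and $y_i=\ln(\tau_i/\tau_{i-1})$. Equations (\ref{det}), (\ref{rholow}) and (\ref{var}) yield
\[
\rho\,\dd\tau_1\cdots\dd\tau_{n-1}\ge c\,(\tau_1\tau_{n-1})^H\,\frac{\dd\tau_1}{\tau_1}\prod_{i=2}^{n-1}\frac{\kappa\,\dd y_i}{[2\cosh(y_i/2)]^{2H}} .
\]

Each factor in the product has total mass $\kappa\Gamma(H)^2/\Gamma(2H)=\ell(H)$. After normalization, the $y_i$ are independent and symmetric, with finite mean. By the law of large numbers, with probability tending to one all their partial sums lie in $[-\ep n,\ep n]$.

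Restrict the integral to this event and to $\tau_1\in[e^{-2\ep n-1},e^{-2\ep n}]$. Then every gap lies in $[e^{-3\ep n-1},e^{-\ep n}]$, so the total length is less than $t$ for large $n$. Hence
\[
b_{n-1}(t)\ge c\,e^{-6H\ep n}\ell(H)^{n-2},
\]
and $R\ge\ell(H)$. By (\ref{rR}), this is the stated lower bound. If $H>1/2$, then (\ref{var}) holds with an extra factor $3/(2H+1)$, and the same argument gives $R>0$.

\head{D. The exact value at $H=1/2$}

Equation (\ref{upper}) gives $r(1/2)\le1/3$. For the converse we use integrated Brownian motion, whose position and velocity form a Markov process. Following McKean [16], we view the velocities at its zeros as a multiplicative random walk.

The transition density from $(0,v)$ to $(0,v')$ in time $\tau$ is
\[
p_\tau(v,v')=\frac{\sqrt3}{\pi\tau^2}\,e^{-2(v^2+vv'+v'^2)/\tau}.
\]
With $v'=hv$ and $\tau=\vartheta v^2$, we have $v'p_\tau\,\dd\tau\,\dd v'=\frac h3\,\nu(\dd h,\dd\vartheta)$, where
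\[
\nu(\dd h,\dd\vartheta)=\frac{3\sqrt3}{\pi\vartheta^2}e^{-2(1+h+h^2)/\vartheta}\,\dd h\,\dd\vartheta
\]
is a probability measure on $(0,\infty)^2$. Under $\nu$, $\ln h$ is symmetric, and $\ln h$ and $\ln\vartheta$ are integrable. So, with probability tending to one, $|\ln(v_i/v_1)|\le\ep n$ and $\vartheta_i\le e^{\ep n}$ for all $i$.

Restrict to this event and to $v_1\in[e^{-2\ep n-1},e^{-2\ep n}]$. Then all gaps are at most $e^{-\ep n}$, and the density of $(Y,Y')(t_1)$ at $(0,v_1)$ is bounded below. The remaining weight is $v_1h_1\cdots h_{n-1}=v_n\ge e^{-3\ep n-1}$. Thus $a_{n-1}(t)\ge c\,e^{-5\ep n}3^{-n}$, and $r(1/2)=1/3$.

The corresponding threshold for $\E[z^N]$ is $z=2$. For integrated Brownian motion this value is implicit in the exact partial survival exponent [17], which contains $\arcsin(z/2)$. Section III\,A extends it to the whole class.

\head{E. Evaluation of the bounds}

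Since $\Gamma'(s)/\Gamma(s)<0.71<\ln\pi$ for $s\le5/2$, the function $\Gamma(s)^2\pi^{-2H}$ decreases in $H$. Hence $r_+$ decreases on $(1/2,1)$, where it is less than $2/(\pi\sqrt3)<0.37$.

On $[1/3,1/2]$ we use $m\arctan(1/m)<1$. The rest of the expression for $r_+$ decreases in $H$. From $\Gamma(11/6)^2<0.885$, $8\zeta(5/3)<17$ and $(2\pi)^{5/3}>21.3$, we get
\[
r_+(H)<\frac4\pi\cdot\frac{0.885\cdot17}{21.3}<0.9 .
\]

Each of the three factors of $\ell$ decreases in $H$, the last by the log-convexity of $\Gamma$. Since $\Gamma(7/6)>\Gamma(5/3)$, for $H\le1/6$ we have $\ell(H)>3\sqrt7/\pi>2.5$, and so $r(H)>2.5^2/6>1$. Finally, $\ell(H)\to\infty$ as $H\to0$. This completes the proof of Theorem 1.

\head{IV. RESUMMED SERIES AND APPLICATION TO THE FBM}

\head{A. An expansion that converges for every $H$}

Even when (\ref{series}) diverges, its terms determine $f$. The method is classical Euler summation [19]; Theorem 1 supplies the domain in which it applies.

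\medskip\noindent{\bf Theorem 2.} \emph{Let $z_0>1$ with $G_t(z_0)<\infty$. For a walk of class $H$, any $z_0<1+1/r(H)$ will do, for example any $z_0<1+1/r_+(H)$. Put}
\[
w_{n,p}=\sum_{j=p}^n\binom nj(1-z_0^{-2})^jz_0^{-2(n-j)}.
\]
\emph{Then}
\begin{equation}\label{resum}
\Big|f(t)-\sum_{p=0}^n(-1)^pw_{n,p}\,a_p(t)\Big|\le\frac{G_t(z_0)}{z_0-1}\,z_0^{-n}.
\end{equation}

\noindent\emph{Proof.} The map $z(y)=(1-z_0y)/(1-y/z_0)$ sends the unit disc onto $|z|<z_0$, with $z(0)=1$ and $z(1/z_0)=0$. By Cauchy's inequality, the coefficients of $G_t(z(y))=\sum_j c_jy^j$ satisfy $|c_j|\le G_t(z_0)$. Since $z(y)-1=(1-z_0^2)(y/z_0)/(1-y/z_0)$, Eq.~(\ref{gen}) gives $c_0=a_0$ and
\[
c_j=z_0^{-j}\sum_{p=1}^j\binom{j-1}{p-1}(1-z_0^2)^pa_p\qquad(j\ge1).
\]
Set $y=1/z_0$. The terms with $j>n$ are bounded by the right side of (\ref{resum}). In the remaining terms, the coefficient of $(-1)^pa_p$ is the probability that the $p$th success occurs within $n$ trials of success probability $1-z_0^{-2}$. This probability is $w_{n,p}$. \hfill$\square$

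\medskip
Thus any rate above $r/(1+r)$ is attained, uniformly on $(0,T]$. At $H=1/2$ this limiting rate is $1/4$, compared with $1/3$ for the original series.

No rule that uses only $a_0,\dots,a_n$ and a bound on $G_t(z_0)$ can guarantee a better exponential rate for all counting distributions. To see this, write
\[
\Big[\frac{z_0(1-z)}{z_0^2-z}\Big]^{n+1}=\sum_je_jz^j .
\]
On $|z|=z_0$ this function has modulus one and derivative $O(n)$. By the Parseval and Cauchy--Schwarz inequalities, $\sum_j|e_j|z_0^j\le Cn$. Divide the positive and negative parts of $(e_j)$ by $Cn$. This gives two nonnegative sequences with $G(z_0)\le1$ and the same $a_0,\dots,a_n$, whose values of $G(0)$ differ by $z_0^{-n-1}/(Cn)$.

\head{B. Smoothed fractional Brownian motion}

FBM has no velocity for any $H$, so it must be smoothed before (\ref{series}) can be applied. The smoothing of Refs.~[10,20], with width $\Delta>0$, is
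\[
x(t)=x_0+\int_0^tv(t')\dd t',\qquad v(t)=\frac{B_H(t+\Delta)-B_H(t)}\Delta,
\]
conditioned on $v(0)=v_0$.

\medskip\noindent{\bf Corollary.} \emph{For this walk, $\limsup_pa_p(t)^{1/p}$ equals $r(H)$ if $t<\Delta$, and lies in $[r(H),4r_+(H)]$ for every $t>0$. Consequently:}
\begin{itemize}
\item \emph{the series (\ref{series}) converges for $t<\Delta$ if $H\ge1/3$, and for all $t$ if $H\ge3/4$;}
\item \emph{it diverges for all $t$ if $H\le1/6$;}
\item \emph{Eq.~(\ref{resum}) holds for all $H$ and all $t$ whenever $1<z_0<1+1/[4r_+(H)]$.}
\end{itemize}

\noindent\emph{Proof.} Let $Y(t)=\xi_0+\int_0^tv$ be the unconditioned process, and let $M_\Delta(t)=M(t)-M(t-\Delta)$. By Appendix A, both are regular, and their covariance forms differ by a compact form after one is multiplied by a constant. On intervals shorter than $\Delta$, both are of class $H$. This gives the equality for $t<\Delta$. Counting only the crossings in a short interval ending at $t$ gives the lower bound for every $t$.

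For the upper bound, Lemmas 1 and 2 reduce the problem to $M_\Delta$, as in Sec.~III\,A. Its covariance form is at most four times that of $M$, so (\ref{Q}) holds with $q/4$ in place of $q$. Its moving-average kernel agrees with that of $M$ on $[0,\Delta]$. At most $T/\Delta$ gaps exceed $\Delta$, and each of them contributes a determinant bounded below. Hence (\ref{det}) still holds, and Sec.~III\,B gives the rate $4r_+(H)$. Finally, $r_+(H)\le r_+(3/4)<0.24$ for $H\ge3/4$. \hfill$\square$

\head{C. Smoother walks}

Let $x$ be stationary and Gaussian, with spectral density asymptotic to a multiple of $|\lambda|^{-2H-3-2k}$, where $k\ge0$ is an integer. Then $x^{(k)}$ is of class $H$. By Rolle's theorem, $x-x_c$ has at most $k$ more zeros than $x^{(k)}$. So $\E[z^U]<\infty$ for $z<1+1/r(H)$, and the time-integrated series has rate at most $r(H)$. In particular, it converges on every interval, with rate at most $1/3$, for every differentiable stationary Gaussian process with a rational spectral density.

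\head{V. SUMMARY}

For Gaussian walks of class $H$, the enumeration series for the FPT density has a rate $r(H)$ fixed by the local Hurst exponent of the velocity. The series is a convergent expansion at all times when $H\ge1/3$. It diverges at all times when $H\le1/6$, although the walk is differentiable and every term is finite. The reweighted series (\ref{resum}) converges geometrically for every $H$, and also for smoothed FBM at all times.

We have not located the transition within $1/6<H<1/3$, nor shown that $r(H)$ is monotone. For smoothed FBM with $t\ge\Delta$, convergence of the unweighted series remains open for $1/6<H<3/4$.

\head{APPENDIX}

\head{A. Processes of class $H$}

Suppose that $Y(0)$ and $Y'(0)$ have finite variance, and that
\[
A(\mu,\mu)=\frac1{2\pi}\int|\hat\mu|^2S\,\dd\lambda
\]
whenever $\mu$ annihilates affine functions. Assume that $\lambda^4S$ is locally integrable and that $S=O(|\lambda|^{-2s})$ at infinity. These $\mu$ form a subspace of codimension two, complemented by $\delta_0$ and $\delta_0'$, so $A$ is bounded on $\mathcal D$.

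If two such densities satisfy $|\lambda|^{2s}(S-\tilde S)\to0$, then $A-\tilde A$ is compact. Indeed, high frequencies contribute an arbitrarily small form. For low frequencies, if $\mu_k\to0$ weakly in the subspace, then $\hat\mu_k(\lambda)/\lambda^2\to0$ locally uniformly, because the supports are bounded.

By the Fredholm alternative, a compact perturbation of a regular covariance form is regular as soon as $A(\mu,\mu)>0$ for $\mu\ne0$. In the examples of Sec.~II and for smoothed FBM, this positivity holds because $\hat\mu$ is entire and $S>0$ almost everywhere at high frequency. The independent variables $\xi_j$ take care of the remaining directions.

Conditioning on $(Y(0),Y'(0))$ changes $A$ by a form of rank two, and changes the mean by an element of $W$. A nonzero functional supported in $[t/2,t]$ is not a combination of $\delta_0$ and $\delta_0'$. So the conditioned process is of class $H$ on $[t/2,t]$ if $Y$ is, and likewise on any shorter interval ending at $t$.

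The spectral density of $M_\Delta$ is $(2-2\cos\Delta\lambda)(1+\lambda^2)^{-s}$. That of smoothed FBM is a multiple of $(2-2\cos\Delta\lambda)|\lambda|^{-2s}$, so the criterion above applies to this pair.

To see that $M_\Delta$ is regular, let $\mu_a$ be the translate of $\mu$ by $a$. Telescoping gives $\|\mu-\mu_{k\Delta}\|\le k\|\mu-\mu_\Delta\|$. If $k\Delta>T$, a fixed smooth cutoff recovers $\mu$ from $\mu-\mu_{k\Delta}$. Hence $\|\mu\|\le C\|\mu-\mu_\Delta\|$.

Finally, the covariance of $M$ is smooth away from zero. So for $T<\Delta$, the covariance of $M_\Delta$ differs from twice that of $M$ by a smooth kernel, which defines a compact form.

\head{B. Cutting off near a compact set}

We need a one-dimensional case of spectral synthesis [21], which we prove directly.

\medskip\noindent{\bf Lemma 3.} \emph{Let $g\in W$, with $g=g'=0$ on a nonempty compact set $K$. Then $g$ is the weak limit in $W$ of functions $\chi_\eta g$, where each $\chi_\eta$ is smooth and vanishes near $K$.}

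\medskip\noindent\emph{Proof.} Write $s=k+\sigma$, with $k\in\{1,2\}$ and $0\le\sigma<1$. Put $u=g^{(k)}$, which vanishes almost everywhere on $K$, and $D(t)=\min\{{\rm dist}(t,K),1\}$. For $\sigma>0$, let $[u]_I^2=\int_I\int_I|u(t)-u(t')|^2|t-t'|^{-1-2\sigma}\dd t\,\dd t'$.

Let $I$ be a bounded component of $\R\setminus K$. If $k=1$, then $\sigma>1/2$ and $u$ vanishes at the ends of $I$. If $k=2$, then $\sigma<1/2$ and $u$ has mean zero on $I$. In either case, for $\sigma>0$, the fractional Hardy inequality [22, Sec.~1.4.4] and the Poincar\'e inequality give
\[
\int_Iu^2\,{\rm dist}(t,\partial I)^{-2\sigma}\dd t\le C[u]_I^2 .
\]
By scaling, $C$ does not depend on $I$. On the two unbounded components the same holds with an additional $L^2$ term. Sum over the components, and apply the classical Hardy inequality to the lower derivatives. This gives
\begin{equation}\label{hardy}
\int_{\R\setminus K}|g^{(j)}|^2D^{2j-2s}\dd t<\infty\qquad(0\le j\le k).
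\end{equation}
For $\sigma=0$, only the classical inequality is needed.

Choose $\chi_\eta$ equal to $0$ on $\{D\le\eta\}$ and to $1$ on $\{D\ge2\eta\}$, with $|\chi_\eta^{(j)}|\le C\eta^{-j}$. Expand $(\chi_\eta g)^{(k)}$ by the Leibniz rule. For $\sigma>0$ we have
\[
\int|\chi_\eta(t)-\chi_\eta(t')|^2|t-t'|^{-1-2\sigma}\dd t'\le CD(t)^{-2\sigma},
\]
so (\ref{hardy}) bounds $\chi_\eta u$ in the Sobolev space of order $\sigma$. By (\ref{hardy}), each other term has $L^2$ norm $O(\eta^\sigma)$, and its derivative has $L^2$ norm $O(\eta^{\sigma-1})$. By interpolation, it is also bounded in that space. Thus $\chi_\eta g$ is bounded in $W$. It converges to $g$ in $L^2$, and hence weakly in $W$. \hfill$\square$

\head{C. Proof of Lemma 1}

\emph{Step 1: removing the mean.} Let $Q_0$ be the exponent in (\ref{dens}) for the centered process. The mean $\bar Y$ satisfies $\mu(\bar Y)^2\le CA(\mu,\mu)$. So the mean vector has bounded $\Sigma^{-1}$ norm, and
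\begin{equation}\label{mean}
(1-\ep)Q_0-C\le Q\le(1+\ep)Q_0+C .
\end{equation}
Multiplying $Q_0$ by $\alpha>0$ multiplies $\rho$ by $\alpha^{-n}$, as is seen by rescaling $v$. We may therefore assume that both processes are centered.

\medskip
\emph{Step 2: deleting a few velocities.} Let $p_0$ be the density of the positions at $0$. Let $Z$ have the law of the velocities, given that all positions vanish. For $J\subset\{1,\dots,n\}$, put
\[
\rho_J=p_0\,\E\prod_{i\notin J}|Z_i| .
\]
By symmetry, $\rho=\rho_\emptyset/2$. Let $\theta_i$ be the distance from $t_i$ to the nearest other point, with $\theta_1=T$ if $n=1$. We claim that
\begin{equation}\label{delete}
c^{|J|}\rho_J\prod_{i\in J}\theta_i^H\le\rho_\emptyset\le(Cn)^{|J|/2}\rho_J\prod_{i\in J}\theta_i^H .
\end{equation}

Choose a smooth $\psi$ supported in $(-1,1)$, with $\psi(0)=0$ and $\psi'(0)=1$. The function $\theta_i\psi((t-t_i)/\theta_i)$ has norm at most $C\theta_i^{-H}$. It has derivative $1$ at $t_i$, and all its other values and derivatives at the points are zero. Testing against it shows that the variance of $Z_i$, given the other coordinates, is at least $c\theta_i^{2H}$. Conditioning on the other coordinates, for one $i\in J$ at a time, proves the left inequality.

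Subtracting from $Y'(t_i)$ the difference quotient to the nearest point shows that ${\rm Var}\,Z_i\le C\theta_i^{2H}$. Write $Z$ as a linear image of a standard normal vector $\xi\in\R^n$, so that $|Z_i|\le C\theta_i^H|\xi|$. The function $F=\prod_{i\notin J}|Z_i|$ is homogeneous of degree $n-|J|$ in $\xi$. In polar coordinates,
\[
\E[|\xi|^{|J|}F]=\E[F]\,\frac{\E|\xi|^n}{\E|\xi|^{n-|J|}}\le(2n)^{|J|/2}\,\E[F].
\]
This proves the right inequality. The same bounds hold for $\tilde Y$.

\medskip
\emph{Step 3: comparing the other velocities.} Let $V_J$ and $\tilde V_J$ be the covariance matrices of $(Z_i)_{i\notin J}$ for the two processes. We claim that there is a $k$, depending only on $\ep$ and the processes, such that every finite set of times admits a $J$ with
\begin{equation}\label{VJ}
|J|\le k,\qquad V_J\le(1+\ep)\tilde V_J .
\end{equation}

Suppose not. For each $k$, take a set $\Pi_k$ of times for which no $J$ satisfies (\ref{VJ}). It has more than $k$ points. Pass to a subsequence along which every open interval with rational ends either eventually contains at least two points of $\Pi_k$, or eventually contains at most one. Call intervals of the second kind \emph{sparse}.

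Let $K$ be the complement of the union of the sparse intervals. It is a nonempty compact subset of $[0,T]$. Let $J_k$ index the $k$ points of $\Pi_k$ farthest from $K$. A compact set disjoint from $K$ is covered by finitely many sparse intervals. So, for each $\eta>0$ and all large $k$, every point of $\Pi_k$ at distance at least $\eta$ from $K$ is indexed by $J_k$.

A conditional variance is the least variance obtainable by adding a linear combination of the conditioning variables. The failure of (\ref{VJ}) for $J_k$ therefore gives functionals
\[
\mu_k=\sum_{i\notin J_k}\alpha_i\delta'_{t_i}+\sum_i\beta_i\delta_{t_i}
\]
such that
\[
\tilde A(\mu_k,\delta_{t_i})=0\ \text{ for all }i,\qquad\tilde A(\mu_k,\mu_k)=1,\qquad A(\mu_k,\mu_k)>1+\ep .
\]
Along a further subsequence, $\mu_k\to\mu$ weakly. We will show that $\mu=0$. Compactness of $A-\tilde A$ then gives $A(\mu_k,\mu_k)\to1$, a contradiction.

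Let $g_k$ and $g$ be the elements of $W$ of least norm with $\nu(g_k)=\tilde A(\mu_k,\nu)$ and $\nu(g)=\tilde A(\mu,\nu)$ for all $\nu\in\mathcal D$. Then $g_k\to g$ weakly in $W$, and hence in $C^1[0,T]$. Each $g_k$ vanishes on $\Pi_k$. Every neighborhood of a point of $K$ eventually contains two points of $\Pi_k$. By Rolle's theorem, $g=g'=0$ on $K$.

Let $\chi$ be smooth, with compact support in a sparse interval. For large $k$, this support contains at most one point $t$ of $\Pi_k$, and $\mu_k$ has no derivative term there. Thus $\mu_k(\chi g)$ is either zero or
\[
g(t)\mu_k(\chi)=[g(t)-g_k(t)]\,\mu_k(\chi),
\]
which tends to zero. So $\mu(\chi g)=0$. By a partition of unity, the same holds for every smooth $\chi$ that vanishes near $K$. Lemma 3 now gives $\tilde A(\mu,\mu)=\mu(g)=0$. Hence $\mu=0$, and (\ref{VJ}) is proved.

\medskip
\emph{Step 4: determinants.} Choose $J$ as in (\ref{VJ}). Let $A_J$ be the covariance matrix of all the positions together with the velocities outside $J$. Then
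\[
\rho_J=(2\pi)^{-n+|J|/2}(\det A_J)^{-1/2}\int\prod_{i\notin J}|z_i|\;e^{-z\cdot V_J^{-1}z/2}\,\dd z .
\]
By (\ref{VJ}) and rescaling, the integral is at most $(1+\ep)^n$ times its counterpart for $\tilde Y$.

By regularity, the eigenvalues of $\tilde A_J$ relative to $A_J$ are bounded by a constant. By compactness, $\tilde A\le(1+\ep)A$ on a fixed subspace of finite codimension. The min-max principle shows that only boundedly many of these eigenvalues exceed $1+\ep$. So $\det\tilde A_J\le C(1+\ep)^{2n}\det A_J$.

Together with (\ref{delete}), these bounds give $\rho^Y\le Cn^{k/2}(1+\ep)^{2n}\rho^{\tilde Y}$. Since $\ep$ is arbitrary, Lemma 1 follows. \hfill$\square$

\head{D. Proof of Lemma 2}

By Bayes' formula, $P^x=C\,P^Y\phi$, where $\phi$ is the density of $(Y(0),Y'(0))$ at $(x_0,v_0)$, given $Y(t_i)=0$ and $Y'(t_i)=v_i$ for all $i$.

Testing against smooth bumps supported in $(-t_1,t_1)$, as in Step 2 above, shows that the conditional covariance matrix is at least $c\,{\rm diag}(t_1^{2+2H},t_1^{2H})$. The variable $Y(0)-Y(t_1)$ has mean and standard deviation $O(t_1)$. So the conditional variance of $Y(0)$ is at most $Ct_1^2$, and its conditional mean $\bar y$ satisfies $|\bar y|\le Ct_1(1+\sqrt Q)$. It follows that
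\[
\phi\le Ct_1^{-1-2H}\exp[-c(x_0-\bar y)^2/t_1^2].
\]
If $|\bar y|\le|x_0|/2$, the right side is bounded. Otherwise $t_1^{-1}\le C(1+\sqrt Q)$. In both cases $\phi\le C(1+Q)^{3/2}\le Ce^{\ep Q/2}$. Equation (\ref{mean}) and a rescaling of $v$ finish the proof. \hfill$\square$

\head{E. Proof of Eq.~(\ref{var})}

The conditional variance is at most $\tau_i^2$ times the variance of the difference between the averages of $M'$ over the two adjacent gaps. Replacing the spectral density $(1+\lambda^2)^{-s}$ by $|\lambda|^{-2s}$ can only increase this variance. It turns $M'$ into an FBM with mean square increment $c_H|t|^{2H}$.

Put $a=2H+1$ and $y=\tau_i/(\tau_{i-1}+\tau_i)$. Direct integration gives, for the variance of the difference of averages of this FBM,
\[
c_H(\tau_{i-1}+\tau_i)^{2H}\,\frac{1-y^a-(1-y)^a}{a(a+1)\,y(1-y)} .
\]
For $1<a\le2$, consider $\Phi(y)=ay(1-y)-1+y^a+(1-y)^a$. Its derivative is concave on $[0,1/2]$ and vanishes at both ends. Since $\Phi(0)=0$ and $\Phi$ is symmetric about $1/2$, we get $\Phi\ge0$, which gives (\ref{var}).

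For $2<a<3$, use instead $1-y^a-(1-y)^a\le1-y^3-(1-y)^3=3y(1-y)$. This gives the extra factor $3/(2H+1)$. \hfill$\square$

\bigskip
\newcounter{refn}
\begin{list}{[\arabic{refn}]}{\usecounter{refn}}
\item S. Redner, \emph{A Guide to First-Passage Processes} (Cambridge University Press, 2001).
\item A.J. Bray, S.N. Majumdar, and G. Schehr, Persistence and first-passage properties in nonequilibrium systems, Adv. Phys. {\bf 62}, 225 (2013).
\item G.M. Molchan, Maximum of a fractional Brownian motion: probabilities of small values, Commun. Math. Phys. {\bf 205}, 97 (1999).
\item C. M\"onch, Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion, arXiv:2607.21374.
\item E. Hashorva and S. Novikov, Sharp persistence asymptotics for fractional Brownian motion, arXiv:2612.33510.
\item S.O. Rice, Mathematical analysis of random noise, Bell Syst. Tech. J. {\bf 24}, 46 (1945).
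\item R.L. Stratonovich, \emph{Topics in the Theory of Random Noise}, Vol. 2 (Gordon and Breach, 1967).
\item T. Verechtchaguina, I.M. Sokolov, and L. Schimansky-Geier, First passage time densities in resonate-and-fire models, Phys. Rev. E {\bf 73}, 031108 (2006).
\item G. Lindgren, Gaussian integrals and Rice series in crossing distributions, Stat. Sci. {\bf 34}, 100 (2019).
\item S. Baghram, F. Nikakhtar, M.R. Rahimi Tabar, S. Rahvar, R.K. Sheth, K. Lehnertz, and M. Sahimi, Exact enumeration approach to first-passage time distribution of non-Markov random walks, arXiv:1906.02081.
\item J.-M. Aza\"is and M. Wschebor, The distribution of the maximum of a Gaussian process: Rice method revisited, in \emph{In and Out of Equilibrium} (Birkh\"auser, 2002), p. 321.
\item J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009).
\item R. Basu, A. Dembo, N. Feldheim, and O. Zeitouni, Exponential concentration for zeroes of stationary Gaussian processes, arXiv:1709.06760.
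\item L. Priya, Overcrowding estimates for zero count and nodal length of stationary Gaussian processes, arXiv:2012.10857.
\item J. Cuzick, Conditions for finite moments of the number of zero crossings for Gaussian processes, Ann. Probab. {\bf 3}, 849 (1975).
\item H.P. McKean, A winding problem for a resonator driven by a white noise, J. Math. Kyoto Univ. {\bf 2}, 227 (1963).
\item G. De Smedt, C. Godr\`eche, and J.M. Luck, Partial survival and inelastic collapse for a randomly accelerated particle, Europhys. Lett. {\bf 53}, 438 (2001); T.W. Burkhardt, Phys. Rev. E {\bf 63}, 011111 (2000).
\item T. Kato, Notes on some inequalities for linear operators, Math. Ann. {\bf 125}, 208 (1952).
\item G.H. Hardy, \emph{Divergent Series} (Oxford University Press, 1949).
\item B.B. Mandelbrot and J.W. Van Ness, Fractional Brownian motions, fractional noises and applications, SIAM Rev. {\bf 10}, 422 (1968).
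\item D.R. Adams and L.I. Hedberg, \emph{Function Spaces and Potential Theory} (Springer, 1996), Chaps. 9 and 10.
\item P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains} (Pitman, 1985).
\end{list}

\end{document}
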